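\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ch}{ch}
\newcommand{\PP}{\mathbb P}

\title{The gap between the choice number and the chromatic number\\
of complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(G\) be a complete \(k\)-partite graph whose parts with more than
one vertex have sizes \(n_1\ge\dots\ge n_r\), where \(r\ge2\), and put
\[
 \Lambda=\max\{\sqrt{n_1n_2},\,2n_2,\,3n_3,\dots,rn_r\}.
\]
We prove that \(\ch(G)>k\) if \(k\le\Lambda/4\), and that \(\ch(G)=k\)
if \(k\ge C\Lambda\), for an absolute constant \(C\). This locates the
threshold for chromatic-choosability for all part sizes, and links
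Ohba's conjecture with the square bound of Gravier, Maffray, and Mohar.
More generally, we determine \(\ch(G)-k\) up to absolute constant
factors in the gap and in \(k\). This gives the choice number of every
complete multipartite graph up to an absolute constant factor. We also
determine the Ohba number of every complete bipartite graph to within
\(2\), which answers a question of Noel up to this error, and we settle
the question and the conjecture of Cano et al.\ on generalized Ohba
numbers.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and \(\log\) without a
subscript is the natural logarithm. Given a list \(L(v)\) of colors at
each vertex, a graph is \(L\)-colorable if it has a proper coloring in
which every vertex takes a color from its list. It is \(k\)-choosable
if this is possible whenever all lists have size \(k\). The least such
\(k\) is the choice number \(\ch\), and a graph with \(\ch=\chi\) is
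chromatic-choosable. We write \(\vee\) for the join of graphs and
\(I_b\) for the graph with \(b\) vertices and no edges.

Gravier, Maffray, and Mohar~\cite{GMM} studied the least integer
\(b=f(H)\) for which \(H\vee I_b\) is not \(|V(H)|\)-choosable. They
showed that \(f(H)\ge|V(H)|^2\) unless \(H\) is complete.
Yue~\cite{Yue} recently found all cases of equality, and showed that
their conjectured formula for \(f(H)\), a minimum over clique
partitions, is true for triangle-free graphs but false in general.
The square bound is attained by \(H=K_{k-2}\vee I_2\). In other words,
the complete \(k\)-partite graph with parts of sizes
\(b,2,1,\dots,1\) is chromatic-choosable exactly when \(b<k^2\).
A criterion that looks quite different is Ohba's
conjecture~\cite{Ohba}, proved by Noel, Reed, and Wu~\cite{NRW}: every
\(k\)-chromatic graph on at most \(2k+1\) vertices is
chromatic-choosable.

Both results are partial answers to one question. Given the sizes of
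the color classes of a \(k\)-chromatic graph, how far can its choice
number be from \(k\)? Adding edges never lowers the choice number, so
this is a question about complete multipartite graphs, whose choice
numbers have been studied since Erd\H{o}s, Rubin, and
Taylor~\cite{ERT}. We answer it for all part sizes, up to absolute
constants.

\subsection{Complete multipartite graphs}

Throughout, \(G\) is a complete \(k\)-partite graph with parts
\(A_1,\dots,A_k\) of sizes \(n_1\ge\dots\ge n_k\), and \(r\) is the
number of parts of size at least two. If \(r\le1\), greedy coloring
gives \(\ch(G)=k\), so we assume \(r\ge2\). Put
\[
 \Lambda=\max\Bigl\{\sqrt{n_1n_2},\ \max_{2\le j\le r}jn_j\Bigr\}.
\]

\begin{theorem}\label{thm:threshold}
There is an absolute constant \(C_0\) such that \(\ch(G)>k\) if
\(k\le\Lambda/4\), and \(\ch(G)=k\) if \(k\ge C_0\Lambda\).
\end{theorem}

Thus the number of vertices is not the parameter that governs
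chromatic-choosability. For a small constant \(c>0\), the graph with
\(n_j=\max\{1,\lfloor ck/j\rfloor\}\) is chromatic-choosable, although
the number of its vertices outside the largest part has order
\(k\log k\). The theorem also shows that this order cannot be exceeded.
The constant \(C_0\) is large, so Theorem~\ref{thm:threshold} does not
contain the sharp bound \(2k+1\) of~\cite{NRW}. Our proof does not use
that result.

Two kinds of obstruction determine the size of the gap. Many parts may
compete for a small common palette, or the largest part may block all
the color sets used on the other parts. For real \(z>0\), let \(P(z)\)
be the largest integer \(q\ge1\) such that
\begin{equation}\label{eq:P}
 \sum_{i=2}^r\left\lfloor
 \frac{\log n_i}{\log\max\{2,z/q\}}\right\rfloor\ge q.
\end{equation}
Let \(R(z)\) be the largest integer \(s\ge1\) for which some integer
\(d\ge1\) satisfies
\begin{equation}\label{eq:R}
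 \sum_{i=2}^r d\log\Bigl(1+\frac{n_i}{d}\Bigr)\ge s
 \qquad\text{and}\qquad
 n_1n_2\ge\Bigl(d\Bigl(2+\frac zs\Bigr)\Bigr)^{2s}.
\end{equation}
Each quantity is zero if there is no such integer. The function
\(X(z)=\max\{P(z),R(z)\}\) is nonincreasing and depends only on
\(n_1,\dots,n_r\).

\begin{theorem}\label{thm:gap}
There is an absolute constant \(C\) such that
\[
 \tfrac1{24}X(432k)\le\ch(G)-k\le C\,X(k/C).
\]
\end{theorem}

Regard the gap as a function of \(k\) by adding one-vertex parts. The
theorem determines this function up to bounded rescalings of both
axes. For the choice number itself, the rescaling of \(k\) disappears.

\begin{corollary}\label{cor:order}
With absolute implied constants,
\[
 \ch(G)=\Theta\Biggl(k+\sum_{i=2}^r\log n_i+
 \max_{d\ge1}\min\Biggl\{\sum_{i=2}^r d\log\Bigl(1+\frac{n_i}d\Bigr),\
 \frac{\log n_1}{\log(2d)}\Biggr\}\Biggr),
\]
where the maximum is over integers \(d\).
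\end{corollary}

The upper bounds in these three statements hold for every
\(k\)-chromatic graph that has a proper coloring with classes of sizes
\(n_1,\dots,n_k\).

\subsection{Ohba numbers of complete bipartite graphs}

For \(s\ge0\) and \(2\le a\le b\), let \(\tau_s(a,b)\) be the least
\(\ell\ge0\) such that \(\ch(K_\ell\vee K_{a,b})\le\ell+2+s\).
Adding a universal vertex raises the choice number by at most one, so
this inequality persists for larger \(\ell\). The number
\(\tau_0(a,b)\) is the Ohba number of \(K_{a,b}\). As reported
in~\cite{Cano}, Noel asked in 2014 for its value. Cano et
al.~\cite{Cano} proved that \(\tau_0(2,b)=\lfloor\sqrt b\rfloor-1\).
For \(a\ge3\) they gave lower bounds, and the linear upper bound that
follows from~\cite{NRW}.

\begin{theorem}\label{thm:noel}
Let \(2\le a\le b\), and let \(\kappa\) be the least positive integer
with \(\kappa\lceil\kappa/(a-1)\rceil\ge b\). Then
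\(|\tau_0(a,b)-\kappa|\le2\).
\end{theorem}

Cano et al.\ observed that \(\tau_s(a,b)=0\) for \(a\le s+1\). They
asked whether \(\tau_s(a,b)=\Theta(b^{1/(2s+2)})\) for fixed \(s\) and
fixed \(a\ge s+2\)~\cite[Question~14]{Cano}. The answer is yes, and the
order can be found uniformly in \(a\).

\begin{theorem}\label{thm:general}
For fixed \(s\ge0\), uniformly over \(s+2\le a\le b\),
\[
 \tau_s(a,b)+1=\Theta_s\Bigl(
 \min_{1\le t\le s+1}a^{1/(2t)}\,b^{1/(2(s+2-t))}\Bigr).
\]
\end{theorem}

\subsection{Further results and related work}

For \(a=s+2\), Cano et al.\ conjectured the exact
value~\cite[Conjecture~13]{Cano}. Their conjecture is the
clique-partition formula of~\cite{GMM} for complete split graphs. We
show that it survives the counterexamples of~\cite{Yue}.

\begin{theorem}\label{thm:split}
For \(\ell\ge0\), \(t\ge1\), and \(n=\ell+t\), we have
\(f(K_\ell\vee I_t)=\binom n{\ell+1}n^{t-1}\). Consequently, for
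\(\ell\ge1\), we have \(\tau_s(s+2,b)=\ell\) if and only if
\[
 \binom{\ell+s+1}{\ell}(\ell+s+1)^{s+1}\le b<
 \binom{\ell+s+2}{\ell+1}(\ell+s+2)^{s+1}.
\]
\end{theorem}

Earlier estimates for complete multipartite graphs concern particular
shapes. Alon~\cite{Alon} proved that \(k\ge2\) parts of equal size
\(m\ge2\) give choice number \(\Theta(k\log m)\). Gazit and
Krivelevich~\cite{GK} found the asymptotic value when the parts are
large and not too unequal. Unbalanced complete bipartite graphs were
studied by Alon, Cambie, and Kang~\cite{ACK}. Noel, West, Wu, and
Zhu~\cite{NWWZ} bounded the choice number of a \(k\)-chromatic graph on
\(n\) vertices by \(\max\{k,\lceil(n+k-1)/3\rceil\}\), which is sharp
when \(n\) is at most about \(3k\). Several of these results are more
precise than Theorem~\ref{thm:gap} in their own ranges.

\subsection{Proof overview and organization}

The upper bounds begin with a coloring of the clique formed by the
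one-vertex parts. We then take a few colors away from this clique and
hand them to the other parts. A vertex whose list misses \(\delta\) of
the clique's colors fails to benefit with probability proportional to
\(\delta\), but it has \(\delta\) other colors available. This leaves a
list-coloring problem in which the sum of the reciprocal list sizes in
\(A_j\) has order at most \(n_j/k\). The main step is to solve that
problem when these sums decay like \(1/j\). A single random division of
the colors among the parts loses a harmonic series, so we divide the
colors according to the ratio of the list size to the index \(j\).

Section~\ref{sec:prelim} contains the tools. The lower bounds in
Theorems~\ref{thm:threshold} and~\ref{thm:gap} are proved in
Section~\ref{sec:lower}, and the upper bounds and
Corollary~\ref{cor:order} in Section~\ref{sec:upper}.
Section~\ref{sec:bip} proves Theorems~\ref{thm:noel}
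and~\ref{thm:general}, and Section~\ref{sec:split} proves
Theorem~\ref{thm:split}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random divisions of the colors}

We use the Chernoff bound \(\PP(Z\le\mu/2)\le e^{-\mu/8}\) for a
binomial variable \(Z\) with mean \(\mu\). In particular, if each of
\(M\) colors is kept independently with probability \(1/2\), then fewer
than \(M/4\) are kept with probability at most \(e^{-M/16}\).

The first lemma is a version of Alon's upper bound~\cite{Alon} for
unequal parts. Dividing the colors at random goes back to~\cite{ERT}.

\begin{lemma}\label{lem:alon}
A complete multipartite graph with parts of sizes
\(m_1,\dots,m_h\ge1\) is colorable from any lists of size at least
\(32N\), where \(N=\sum_j(1+\log m_j)\).
\end{lemma}

\begin{proof}
Independently offer each color to part \(j\) with probability
\((1+\log m_j)/(2N)\), and reserve it with the remaining probability
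\(1/2\). A vertex of part \(j\) has no color offered to its part with
probability at most \(e^{-16(1+\log m_j)}\le1/(4m_j)\). With
probability at least \(3/4\), there are at most \(h\) such vertices.
The graph has at most \(e^N\) vertices. Hence, with probability at
least \(1-e^Ne^{-2N}>1/2\), every list has at least \(8N\ge h\)
reserved colors. When both events occur, give the exceptional vertices
distinct reserved colors, and give every other vertex a color offered
to its part.
\end{proof}

The next lemma is the random-order argument of Pluh\'ar~\cite{Pluhar},
also used by Cherkashin and Kozik~\cite{CK}. For positive integers
\(x,y\), put \(w(x,y)=(x-1)!\,(y-1)!/(x+y-1)!\).

\begin{lemma}\label{lem:order}
A complete bipartite graph with sides \(A,B\) and nonempty lists is
\(L\)-colorable if
\(\sum_{u\in A}\sum_{v\in B}w(|L(u)|,|L(v)|)<1\).
\end{lemma}

\begin{proof}
Order the colors uniformly at random. Give each \(u\in A\) its first
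color and each \(v\in B\) its last color. A conflict between \(u\) and
\(v\) is possible only if their lists share exactly one color, and it
then has probability \(w(|L(u)|,|L(v)|)\).
\end{proof}

\subsection{Releasing colors from a clique}

Consider a graph \(K_\ell\vee H\) with lists of size \(\ell+m\). Fix a
proper coloring of \(K_\ell\) from its lists, and let \(S\) be the set
of its \(\ell\) colors. For \(v\in V(H)\), put
\[
 \delta(v)=|S\setminus L(v)|.
\]

\begin{lemma}\label{lem:release}
For every \(Y\subseteq S\) with \(|Y|\le m\), the clique has a proper
coloring from its lists whose color set \(T\) is disjoint from \(Y\)
and satisfies
\[
 |L(v)\setminus(T\cup Y)|\ge\delta(v)+m-|Y|\qquad(v\in V(H)).
\]
\end{lemma}

\begin{proof}
Every list contains at least \(m\) colors outside \(S\). We can
therefore recolor the \(|Y|\) clique vertices with colors in \(Y\)
greedily, using distinct colors outside \(S\). Then \(T\cup Y\)
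consists of \(S\) and \(|Y|\) further colors, while
\(|L(v)\setminus S|=m+\delta(v)\).
\end{proof}

We always apply this lemma as follows. The graph \(H\) is complete
multipartite with parts \(A_j\), and \(Y\) is a disjoint union of sets
\(Y_j\). A vertex of \(A_j\) whose list meets \(Y_j\) takes a color
from \(Y_j\). The other vertices of \(H\) are \emph{exposed}, and the
colors outside \(T\cup Y\) are \emph{free}. It then suffices to color
the exposed vertices properly with free colors. Each has at least
\(\delta(v)\) free colors in its list. Unless stated otherwise, we keep
exactly \(\delta(v)\) of them.

An exposed vertex of \(A_j\) has \(\delta(v)\ge|Y_j|\). If \(Y_j\) is a
uniformly random \(t\)-subset of a set \(S'\subseteq S\), then
\begin{equation}\label{eq:exposed}
 \PP(v\text{ is exposed})\le(\delta(v)/|S'|)^t\qquad(v\in A_j).
\end{equation}
Taking \(t=1\) and averaging shows that every nonempty
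\(S'\subseteq S\) contains a color \(y\) such that \(Y_j=\{y\}\) gives
\begin{equation}\label{eq:beta}
 \beta_j:=\sum_{\text{exposed }v\in A_j}\frac1{\delta(v)}
 \le\frac{|A_j|}{|S'|}.
\end{equation}

\subsection{A covering estimate}

\begin{lemma}\label{lem:cover}
Let \(1\le t\le u\le|W|\). There is a family of at most \((9|W|/u)^t\)
subsets of \(W\), each of size \(u\), such that every set of at most
\(t\) elements of \(W\) lies in one of them.
\end{lemma}

\begin{proof}
Put \(g=\lfloor u/t\rfloor\ge u/(2t)\). Partition \(W\) into
\(b=\lceil|W|/g\rceil\) blocks of size at most \(g\), so that
\(t\le b\le3t|W|/u\). Extend each union of \(t\) blocks to a \(u\)-set.
There are at most \(\binom bt\le(eb/t)^t\le(9|W|/u)^t\) such unions.
\end{proof}

\section{Obstructions}\label{sec:lower}

We start with two constructions for lists of size \(k\). The second is
that of Cano et al.~\cite[Theorems~8 and~9]{Cano} with \(s=0\).

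\begin{lemma}\label{lem:exact}
The graph \(G\) is not \(k\)-choosable if either of the following holds:
\begin{enumerate}
\item[(a)] \(k\le(j-1)(n_j-1)\) for some \(j\) with \(2\le j\le r\);
\item[(b)] \(n_1>k\lceil k/(n_2-1)\rceil\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(q=j-1\) in case (a), and \(q=\lceil k/(n_2-1)\rceil\) in case
(b). Take disjoint sets \(S,Q\) of sizes \(k,q\), and cover \(S\) by a
family \(\mathcal E\) of \(\lceil k/q\rceil\) subsets of size \(q\).
One vertex of each part receives the list \(S\), as does every vertex
not mentioned below. Every part then uses exactly one color of \(S\).
So a part containing all the lists \((S\setminus E)\cup Q\), for
\(E\in\mathcal E\), must use a color of \(Q\).

In case (a), place these lists in each of \(A_1,\dots,A_j\). These
\(j\) parts need distinct colors from \(Q\), which is impossible.

In case (b), place them in \(A_2\). Place in \(A_1\) the \(kq\) lists
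\((S\setminus\{y\})\cup\{x\}\), for \(y\in S\) and \(x\in Q\). If
\(A_1\) uses \(y\in S\) and \(A_2\) uses \(x\in Q\), the vertex with
the corresponding list cannot be colored.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:threshold}]
If \(k\le jn_j/4\) for some \(2\le j\le r\), then (a) holds. Otherwise
\(k\le\sqrt{n_1n_2}/4\). We may assume \(k>n_2-1\), since (a) applies
with \(j=2\) if not. Then \(\lceil k/(n_2-1)\rceil\le4k/n_2\), and (b)
follows.
\end{proof}

The next two lemmas correspond to the quantities \(P\) and \(R\).

\begin{lemma}\label{lem:palette}
Let \(q\ge1\) be an integer and let \(\mu\ge18+18k/q\). If
\(\sum_{i=2}^r\lfloor\log_\mu n_i\rfloor\ge q\), then
\(\ch(G)\ge k+\lceil q/2\rceil\).
\end{lemma}

\begin{proof}
Put \(u=\lceil q/2\rceil\) and
\(t_i=\min\{u,\lfloor\log_\mu n_i\rfloor\}\) for \(1\le i\le k\).
If \(t_2=u\), then \(t_1=u\). Otherwise \(\sum_{i\ge2}t_i\ge q\) and
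\(t_1\ge1\). In both cases \(\sum_it_i\ge2u\).

All lists will be subsets of size \(k+u-1\) of a set \(W\) of size
\(k+2u-1\). Note that \(9|W|/u\le\mu\). When \(t_i\ge1\),
Lemma~\ref{lem:cover} gives at most \(\mu^{t_i}\le n_i\) subsets of
size \(u\) covering all sets of at most \(t_i\) colors. Place their
complements in \(A_i\), and choose all other lists arbitrarily. Every
part \(A_i\) needs at least \(t_i+1\) colors. A proper coloring would
therefore use at least \(k+2u>|W|\) colors.
\end{proof}

\begin{lemma}\label{lem:block}
Let \(d,u\ge1\) be integers such that
\[
 \sum_{i=2}^r d\log(1+n_i/d)\ge3u
 \qquad\text{and}\qquad
 n_1\ge\bigl(32d(1+k/u)^2\bigr)^u.
\]
Then \(\ch(G)\ge k+u\).
\end{lemma}

\begin{proof}
Put \(K=k+u-1\), and take disjoint sets \(S,Q\) of sizes \(K,4dK\).
For \(2\le i\le r\), we first find at most \(n_i-1\) subsets of \(Q\),
each of size \(K\), such that any set meeting all of them has size at
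least
\begin{equation}\label{eq:hit}
 \min\bigl\{K,\ \tfrac13d\log(1+n_i/d)\bigr\}.
\end{equation}

If \(n_i-1<d\), take \(n_i-1\) disjoint sets. This suffices because
\(n_i-1\ge n_i/2\). Otherwise put
\(t=\lfloor\log_4((n_i-1)/d)\rfloor\) and \(t'=\min\{t,K\}\), and split
\(Q\) into \(d\) pieces of size \(4K\). If \(t'=0\), take one \(K\)-set
in each piece. If \(t'\ge1\), take \(2t'\) disjoint blocks of size
\(\lceil K/t'\rceil\) in each piece, and choose a \(K\)-set in every
union of \(t'\) blocks from the same piece. We use at most
\(d4^{t'}\le n_i-1\) sets, and meeting all of them requires
\(d(t'+1)\) colors. Since
\(\log(1+n_i/d)\le\log(3(n_i-1)/d)\le3(t+1)\), this
gives~\eqref{eq:hit}.

Use these sets as lists in \(A_i\), and give the list \(S\) to all
remaining vertices outside \(A_1\). Any proper coloring of
\(G-A_1\) then uses at least \(u\) colors of \(Q\) and at least
\(k-1=K-u\) colors of \(S\). Place in \(A_1\) every list consisting of
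\(K-u\) colors of \(S\) and \(u\) colors of \(Q\). There is room, since
\[
 \binom Ku\binom{4dK}u\le\bigl(4e^2d(K/u)^2\bigr)^u\le n_1.
\]
One of these lists is used up by the coloring of \(G-A_1\). Hence
\(G\) is not \(K\)-choosable.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
Put \(z=432k\), and suppose that \(q=P(z)\ge1\). If \(q\le12k\), then
\(z/q\ge18+18k/q\), and Lemma~\ref{lem:palette} gives a gap of at least
\(q/2\). If \(q>12k\), then \(\sum_{i\ge2}\log_2n_i\ge q\), so
\[
 \sum_{i=2}^r\lfloor\log_{36}n_i\rfloor\ge q/6-k\ge q/12.
\]
Apply the same lemma with \(\lceil q/12\rceil\ge k\) and \(\mu=36\).
The gap is at least \(q/24\).

Now suppose that \(s=R(z)\ge1\), and take \(d\) as in~\eqref{eq:R}.
The function \((2+z/s)^s\) increases with \(s\), so \(n_1n_2\ge z^2\).
Thus \(k\le\Lambda/4\), and the gap is at least one. This suffices for
\(s\le6\). For \(s\ge7\), put \(u=\lfloor s/7\rfloor\ge s/14\). Then
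\(1+k/u\le2+z/s\), and hence
\[
 \bigl(32d(1+k/u)^2\bigr)^u\le\bigl(d(2+z/s)\bigr)^{7u}
 \le\sqrt{n_1n_2}\le n_1.
\]
Lemma~\ref{lem:block} gives a gap of at least \(u\).
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Lists with harmonic weights}

\begin{lemma}\label{lem:harmonic}
There is an absolute constant \(\varepsilon\in(0,1/8]\) with the
following property. Let \(F\) be a finite complete multipartite graph
with parts \(B_1,B_2,\dots\), some of which may be empty. Suppose that
its lists are nonempty and satisfy
\[
 \sum_{v\in B_j}\frac1{|L(v)|}\le\frac{\varepsilon}{j}\qquad(j\ge1).
\]
Then:
\begin{enumerate}
\item[(i)] \(F\) is \(L\)-colorable;
\item[(ii)] if each color is kept independently with probability
\(1/2\), then with probability at least \(3/4\) every list keeps at
least a quarter of its colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Take \(\varepsilon=2^{-t_0-1}\), where \(t_0\ge2\) is a sufficiently
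large integer. For integers \(i,h\ge0\), define the block
\[
 V_{i,h}=\{v\in B_j:\ 2^h\le j<2^{h+1},\ 2^i\le|L(v)|<2^{i+1}\},
\]
and put \(t=i-h\). Each of the \(2^h\) parts involved contributes at
most \(2^{i+1}\varepsilon/2^h=2^{t-t_0}\) vertices. Therefore
\(|V_{i,h}|\le2^i\), and the block is empty unless
\(t_0\le t\le i\). In particular, at most \(i2^i\) vertices have list
size in \([2^i,2^{i+1})\), and there are none if \(i<t_0\). The failure
probability in (ii) is thus at most
\(\sum_{i\ge t_0}i2^ie^{-2^i/16}\le1/4\).

For (i), label the colors independently. For every pair \((t,u)\) with
\(t\ge2\) and \(0\le u<t\), a color receives the label \((t,u)\) with
probability \(t^{-3}\). These probabilities sum to less than one, and
unlabeled colors are discarded. The block \(V_{i,h}\) may use only
colors labeled \((t,h\bmod t)\), where \(t=i-h\). Since
\[
 \sum_{i\ge t_0}i2^i\exp\bigl(-2^i/(8i^3)\bigr)<1,
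\]
the Chernoff bound gives a labeling in which every vertex of every
block \(V_{i,h}\) has at least \(2^i/(2t^3)\) permitted colors.

Blocks with different labels cannot conflict. Color the blocks with a
given label in increasing order of \(h\), never reusing a color from an
earlier block. The blocks preceding \(V_{i,h}\) have first indices
\(i-t,i-2t,\dots\), so they contain at most \(2^{i-t+1}=2^{h+1}\)
vertices in total. Each vertex of \(V_{i,h}\) therefore still has at
least
\[
 2^h\Bigl(\frac{2^t}{2t^3}-2\Bigr)\ge32\cdot2^h(1+t)
\]
colors, as \(t\ge t_0\). The block has at most \(2^h\) parts, each of
size at most \(2^t\), so Lemma~\ref{lem:alon} colors it.
\end{proof}

\subsection{Chromatic-choosability}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:threshold}]
Write \(G=K_\ell\vee H\), where \(\ell=k-r\) and \(H\) has parts
\(A_1,\dots,A_r\). Since \(\Lambda\ge2r\), a sufficiently large \(C_0\)
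ensures that \(\ell\ge2r\) and
\(\eta:=2\Lambda/\ell\le\varepsilon/8\).

Given lists of size \(k\), apply Lemma~\ref{lem:release} with \(m=r\).
Choose disjoint one-element sets \(Y_1,\dots,Y_r\) successively. At
least \(\ell/2\) colors of \(S\) remain at each step, so
by~\eqref{eq:beta} we can achieve \(\beta_j\le2n_j/\ell\) for every
\(j\). Hence
\[
 \beta_j\le\eta/j\quad\text{and}\quad\beta_1\beta_j\le\eta^2
 \qquad(2\le j\le r).
\]

Offer each free color to \(A_1\) independently with probability
\(1/2\). The expected number of exposed vertices of \(A_1\) with no
offered color is \(\sum_v2^{-\delta(v)}\le\beta_1/2\). So there are at
most \(\beta_1\) such vertices with probability at least \(1/2\). By
Lemma~\ref{lem:harmonic}(ii), we can arrange at the same time that
every exposed vertex \(v\) outside \(A_1\) has at least \(\delta(v)/4\)
colors that were not offered.

Color the exposed vertices of \(A_1\), using an offered color whenever
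possible and any free color otherwise. At most \(\beta_1\) unoffered
colors are used. An exposed vertex \(v\in A_j\), with \(j\ge2\), has
\(\delta(v)\ge1/\beta_j\), so
\(\beta_1\le\eta^2\delta(v)\le\delta(v)/8\). It therefore retains at
least \(\delta(v)/8\) colors not used on \(A_1\). The reciprocal sizes
of the remaining lists in \(A_j\) sum to at most
\(8\beta_j\le\varepsilon/j\). Lemma~\ref{lem:harmonic}(i) completes
the coloring.
\end{proof}

\subsection{The size of the gap}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
Fix an integer \(D\ge\max\{3600,16/\varepsilon\}\), and let
\(C=\max\{2C_0,2D+26\}\). Put \(z=k/C\) and \(s=X(z)+1\).
Inequality~\eqref{eq:P} fails for all \(q\ge s\). Taking \(q=j-1\),
and recalling that \(n_j\ge2\) for \(j\le r\), we obtain
\begin{equation}\label{eq:light}
 n_j<\frac z{j-1}\qquad(s<j\le r).
\end{equation}
In particular, \(r\le s+z\).

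Suppose first that \(X(z)=0\). Then~\eqref{eq:light} gives \(z>2\) and
\(jn_j<2z\) for \(2\le j\le r\). The first condition in~\eqref{eq:R}
holds for \(s=d=1\), so the second fails, and
\(\sqrt{n_1n_2}<2+z<2z\). Thus \(\Lambda<2z\le k/C_0\), and
Theorem~\ref{thm:threshold} gives \(\ch(G)=k\).

Now let \(X(z)\ge1\), so that \(s\le2X(z)\). Add \((D+1)s\) one-vertex
parts to \(G\). The resulting graph is \(K_\ell\vee H\), where \(H\)
has parts \(A_1,\dots,A_r\) and
\[
 \ell=k-r+(D+1)s\ge D(s+z).
\]
We color this graph from arbitrary lists of size \(\ell+m\), where
\(m=r+12s\). This gives
\(\ch(G)\le k+(D+13)s\le k+CX(z)\), as required.

\medskip\noindent
\emph{Case 1: \(n_1n_2<(2+z/s)^{2s}\).}
Put \(\lambda=\max\{2,z/s\}\). Then \(2+z/s\le\lambda^2\) and
\(\ell\ge D\lambda s/2\). Call \(A_j\) heavy if \(j\le\min\{r,s\}\),
and light if \(s<j\le r\). We have \(\log_\lambda n_1<4s\), and
\eqref{eq:P} fails for \(q=s\). Therefore
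\[
 \sum_{\text{heavy}}\log_\lambda n_j\le6s,
 \qquad
 N:=\sum_{\text{heavy}}(1+\log n_j)\le s+6s\log\lambda\le7s\sqrt\lambda.
\]

We choose disjoint sets \(Y_j\subseteq S\) successively, of size
\(t_j=\lfloor2\log_\lambda n_j\rfloor+1\) for a heavy part and of size
one for a light part. Their total size is at most \(m\le\ell/2\).
In a heavy part, \eqref{eq:exposed} shows that a vertex with
\(\delta(v)\le\ell/(2\sqrt\lambda)\) is exposed with probability at
most \(\lambda^{-t_j/2}<1/n_j\). So we can choose \(Y_j\) such that
all exposed vertices of this part satisfy
\[
 \delta(v)>\frac{\ell}{2\sqrt\lambda}\ge\frac{Ds\sqrt\lambda}{4}\ge128N.
\]
In a light part, \eqref{eq:beta} and~\eqref{eq:light} allow us to
achieve \(\beta_j\le2n_j/\ell\le4/(Dj)\le\varepsilon/(4j)\).

Give each free color independently to the heavy parts or to the light
parts, with equal probabilities. The heavy parts have at most \(e^N\)
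vertices. With probability at least \(1-e^Ne^{-8N}>3/4\), each of their
exposed vertices keeps at least \(32N\) colors. With probability at
least \(3/4\), each exposed vertex of a light part keeps a quarter of
its colors, by Lemma~\ref{lem:harmonic}(ii). When both events occur,
Lemma~\ref{lem:alon} colors the heavy parts and
Lemma~\ref{lem:harmonic}(i) colors the light parts.

\medskip\noindent
\emph{Case 2: \(n_1n_2\ge(2+z/s)^{2s}\).}
Let \(d\ge1\) be the largest integer with
\((d(2+z/s))^{2s}\le n_1n_2\), and put \(w_i=\log(1+n_i/d)\).
The inequality \(s>R(z)\) and the maximality of \(d\) give
\[
 \sum_{i=2}^rdw_i<s,
 \qquad
 n_1<\bigl(2d(2+z/s)\bigr)^{2s}\le(d\ell/s)^{2s}.
\]
Each term \(dw_i\) is at least \(\log3>1\), so \(r\le s\).

Put \(Y_1=\varnothing\). Choose disjoint sets
\(Y_2,\dots,Y_r\subseteq S\) uniformly at random, with
\(|Y_i|=\lceil2w_i\rceil\). Their total size is at most \(r+2s\).
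In this case we keep all free colors, so every vertex \(v\) of \(H\)
has at least \(\delta(v)+10s\) of them. Independently offer each free
color to at most one of \(A_2,\dots,A_r\), choosing \(A_i\) with
probability \(2w_i/\ell\). The total probability \(\rho\) of an offer
is less than \(2s/(d\ell)\).

Call a vertex \(v\in A_i\), with \(2\le i\le r\), stranded if it is
exposed and none of its free colors is offered to \(A_i\). If
\(\delta(v)\le\ell/2\), it is exposed with probability at most
\(2^{-2w_i}\le e^{-w_i}\). If \(\delta(v)>\ell/2\), it receives no
offer with probability at most \(e^{-w_i}\). Since
\(x/(1+x)\le\log(1+x)\), the expected number of stranded vertices is
at most
\[
 \sum_{i=2}^r\frac{n_i}{1+n_i/d}\le\sum_{i=2}^rdw_i<s.
\]
With probability at least \(2/3\), at most \(3s\) vertices are stranded.

Given the sets \(Y_i\), fix \(7s\) free colors in each list of \(H\).
The probability that at least \(4s\) of these colors are offered is at
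most \(2^{7s}\rho^{4s}\le(7s/(d\ell))^{4s}\). The graph \(H\) has at
most \(sn_1\le2^s(d\ell/s)^{2s}\) vertices. So the probability that
this happens at some vertex is at most
\[
 2^s\Bigl(\frac{49s}{d\ell}\Bigr)^{2s}
 \le\Bigl(\frac{2\cdot49^2}{D^2}\Bigr)^s<\frac12.
\]

There is thus an outcome with at most \(3s\) stranded vertices in which
every list of \(H\) has more than \(3s\) unoffered free colors. Give
the stranded vertices distinct unoffered free colors. Give the other
exposed vertices of \(A_2,\dots,A_r\) colors offered to their parts.
Each vertex of \(A_1\) still has an unused free color.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Let \(M\) be the maximum over \(d\) in the statement, and put
\(q=\sum_{i=2}^r\lfloor\log_2n_i\rfloor\). For all \(z>0\), the
definitions give \(P(z)\le q\) and \(R(z)\le M\). This proves the upper
bound.

For the lower bound, we have \(\ch(G)\ge k\). If \(q\ge216k\), then
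\(P(432k)\ge q\). If \(M\ge1728k\), put \(s=\lfloor M/4\rfloor\ge432k\)
and choose \(d\) attaining \(M\). Then
\[
 \bigl(d(2+432k/s)\bigr)^{2s}\le(3d)^{2s}\le(2d)^{4s}\le n_1,
\]
so \(R(432k)\ge s\ge M/8\). Theorem~\ref{thm:gap} now gives
\(\ch(G)=\Omega(k+q+M)\).
\end{proof}

\section{Complete bipartite graphs}\label{sec:bip}

In this section, \(A\) and \(B\) are the sides of \(K_{a,b}\), with
\(|A|=a\) and \(|B|=b\). In applications of Lemma~\ref{lem:release},
the sets of released colors are denoted by \(Y_A\) and \(Y_B\).

\subsection{The Ohba number}

The following lemma accounts for the ceiling in
Theorem~\ref{thm:noel}. The weight of a list is the reciprocal of its
size.

\begin{lemma}\label{lem:ceiling}
Let \(q\ge2\) be an integer. Suppose that a complete bipartite graph
with sides \(U,V\) has nonempty lists, of total weight
\(\alpha<1/(q-1)\) on \(U\) and total weight \(\beta<q\) on \(V\).
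Then it is colorable from these lists.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, for all \(q\) at once.
The claim is clear if a side is empty. Every list on \(U\) has size at
least \(q\).

Suppose that a vertex of \(V\) has a one-element list. Color that
vertex, and delete its color from the lists on \(U\). The new weights
satisfy \(\alpha'<q/(q-1)^2\) and \(\beta'<q-1\). For \(q\ge3\), we
have \(q/(q-1)^2\le1/(q-2)\), so induction applies with \(q-1\).
For \(q=2\), it applies with \(q=2\) and the sides exchanged.

We may now assume that all lists on \(V\) have size at least two.
The quantity \(xy\,w(x,y)\) is nonincreasing in \(y\), and equals
\(2/(x+1)\) at \(y=2\). If all lists on \(U\) have size at least three,
the sum in Lemma~\ref{lem:order} is therefore at most
\(\alpha\beta/2<1\), and we are done.

It remains to consider \(q=2\) when some \(u\in U\) has a list
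\(\{c,c'\}\). The other lists on \(U\) have total weight less than
\(1/2\), and hence have size at least three. Choose the names so that,
on \(V\), the lists containing \(c\) but not \(c'\) weigh no more in
total than those containing \(c'\) but not \(c\). Give \(c\) to \(u\),
and give \(c'\) to every vertex of \(V\) whose list contains it. Delete
\(c\) from the remaining lists on \(V\), and \(c'\) from those on
\(U\). A shortened list on \(V\) at most doubles its weight, so
\(\beta\) does not increase. The new weight on \(U\) is less than
\(3/4\). Induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noel}]
If \(\kappa\ge3\), Lemma~\ref{lem:exact}(b) with \(k=\kappa-1\) shows
that \(K_{\kappa-3}\vee K_{a,b}\) is not chromatic-choosable. Hence
\(\tau_0(a,b)\ge\kappa-2\), which is trivial for \(\kappa\le2\).

For the upper bound, put \(\ell=\kappa+2\) and
\(q=\lceil\kappa/(a-1)\rceil\), so that \(b\le\kappa q\). We have
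\(q\ge2\), since \(q=1\) would give \(b\le\kappa\le a-1\). Consider
lists of size \(\ell+2\) on \(K_\ell\vee K_{a,b}\), and apply
Lemma~\ref{lem:release} with \(m=2\).

Suppose that some \(u_0\in A\) has \(\delta(u_0)\le2\). Choose one
color for \(Y_A\) from \(S\cap L(u_0)\), a set of size at least
\(\kappa\). Then \(u_0\) is not exposed. Applying~\eqref{eq:beta} to
\(A\setminus\{u_0\}\), we can make the total weight of the exposed
lists on \(A\) at most \((a-1)/\kappa<1/(q-1)\). Choose one color for
\(Y_B\) from the remaining \(\kappa+1\) colors, making the total weight
on \(B\) at most \(b/(\kappa+1)<q\). Lemma~\ref{lem:ceiling} finishes
the coloring.

Suppose instead that \(\delta(u)\ge3\) for all \(u\in A\). Put
\(Y_A=\varnothing\), and let \(Y_B\) be a uniformly random pair in
\(S\). A vertex \(v\in B\) with \(\delta(v)=y\) is exposed with
probability \(y(y-1)/(\ell(\ell-1))\). For integers \(x\ge3\) and
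\(y\ge2\),
\[
 y(y-1)\,w(x,y)\le\frac{2(y-1)}{(y+1)(y+2)}\le\frac15.
\]
The expectation of the sum in Lemma~\ref{lem:order} is thus at most
\(ab/(5\ell(\ell-1))\). As \(q\ge2\), we have \(a-1<\kappa\), and so
\((a-1)q<2\kappa\). Hence \(ab\le2(a-1)q\kappa<4\kappa^2\). The
expectation is less than one, and some choice of \(Y_B\) works.
\end{proof}

\subsection{Generalized Ohba numbers}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let \(M\) be the minimum in the statement. We write \(u=s+2-t\)
throughout.

\medskip\noindent
\emph{Upper bound.}
Choose \(t\) attaining \(M\), and put \(\ell=\lceil C_sM\rceil\), where
\(C_s\) is sufficiently large in terms of \(s\). Apply
Lemma~\ref{lem:release} with \(m=s+2\), using disjoint uniformly random
sets \(Y_A,Y_B\) of sizes \(t,u\). By~\eqref{eq:exposed} and Markov's
inequality, some choice satisfies
\[
 \sum_{\text{exposed }v\in A}\delta(v)^{-t}\le x^t,
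 \qquad
 \sum_{\text{exposed }v\in B}\delta(v)^{-u}\le y^u,
\]
where \(x=(3a)^{1/t}/\ell\) and \(y=(3b)^{1/u}/\ell\). Note that
\(xy\le9/C_s^2\). The rest of the argument is symmetric in the two
sides, so assume \(x\le y\). Then \(p=3(s+1)x\le1/2\).

Offer each free color independently to \(A\) with probability \(p\),
and otherwise to \(B\). We use the inequality \(e^{-\xi}\le(j/\xi)^j\)
for \(\xi>0\) and integers \(j\ge1\). The expected number of exposed
vertices of \(A\) with no color offered to \(A\) is at most
\[
 \sum_ve^{-p\delta(v)}\le(tx/p)^t\le1/3.
\]
An exposed vertex of \(B\) has \(\delta(v)\ge u\), and hence
\[
 p^{\delta(v)}\le(2p)^u2^{-\delta(v)}\le(3up/\delta(v))^u.
\]
So the expected number of failures in \(B\) is at most
\((3upy)^u\le1/3\), for large \(C_s\). Some outcome has no failures,
and \(\tau_s(a,b)\le\ell\).

\medskip\noindent
\emph{Lower bound.}
Put \(K=18(s+1)^2\). If \(a<K^{s+1}\), then
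\(M=O_s(b^{1/(2s+2)})\). In this case the bound follows from
\(\tau_s(a,b)\ge\tau_s(s+2,b)\) and Theorem~\ref{thm:split}, whose
proof is independent of this section. Assume therefore that
\(a\ge K^{s+1}\). Put \(k=\lfloor cM\rfloor\), where \(c>0\) is
sufficiently small in terms of \(s\). We may assume \(k\ge s+2\), as
\(M\) is otherwise bounded. It suffices to show that
\(K_{k-s-2}\vee K_{a,b}\) is not \(k\)-choosable.

Fix a set \(S\) of \(k\) colors. It is the list of every clique vertex,
of one vertex on each side, and of all vertices not used below. For
each \(t\in\{1,\dots,s+1\}\), we add a family of lists that rules out
all colorings using at most \(t\) colors of \(S\) on \(A\) and at most
\(u\) on \(B\). This will suffice, because each side must use a color
of \(S\), and the clique leaves only \(s+2\) of them.

Put \(x=a^{1/t}/k\) and \(y=b^{1/u}/k\), so that \(xy\ge c^{-2}\).
Assume \(x\le y\); otherwise exchange \((A,a,t)\) and \((B,b,u)\) in
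what follows. Then \(y\ge1/c\). Put \(q=\max\{t,\lceil K/x\rceil\}\),
which is at most \(k\). By Lemma~\ref{lem:cover}, some family
\(\mathcal E\) of at most \((9k/q)^t\) subsets of \(S\), each of size
\(q\), covers all sets of at most \(t\) colors. Take disjoint sets
\(Q_1,\dots,Q_u\) of \(q\) new colors each. Place in \(A\) all lists
\[
 (S\setminus E)\cup Q_i\qquad(E\in\mathcal E,\ 1\le i\le u).
\]
Place in \(B\) all lists \((S\setminus Y)\cup Z\), where \(Y\) is a
\(u\)-subset of \(S\) and \(Z\) consists of one color from each
\(Q_i\).

The colors of \(S\) used on \(A\) lie in some \(E\in\mathcal E\), so
\(A\) uses a color from every \(Q_i\). Let \(Z\) consist of one such
color for each \(i\). The colors of \(S\) used on \(B\) lie in some
\(u\)-set \(Y\). The vertex with list \((S\setminus Y)\cup Z\) then has
no possible color, as desired.

Finally, we check that the lists fit. For this value of \(t\), the
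numbers of vertices used in \(A\) and \(B\) are at most
\[
 u(9k/q)^t\le u(9/K)^ta\le\frac a{2(s+1)}
 \qquad\text{and}\qquad
 (kq)^u=(q/y)^ub\le\frac b{2(s+1)}.
\]
The last inequality holds because \(q/y\le(s+2)c+Kc^2\). All \(s+1\)
families together occupy at most half of each side.
\end{proof}

\section{Complete split graphs}\label{sec:split}

Let \(H\) have \(n\) vertices. By~\cite[Lemma~1]{GMM}, restated
as~\cite[Lemma~2.1]{Yue}, the number \(f(H)\) is the minimum number of
distinct color sets of proper colorings of \(H\), taken over all
assignments of \(n\)-element lists that are disjoint on nonadjacent
vertices. The argument below refines the color-deletion proof
of~\cite[Lemma~20]{Cano}.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let \(v_1,\dots,v_\ell\) be the clique and \(x_1,\dots,x_t\) the
independent set. Give one common list to the clique and \(x_1\), and
give disjoint new lists to the other vertices. This produces exactly
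\(\binom n{\ell+1}n^{t-1}\) color sets.

Conversely, consider any \(n\)-element lists that are pairwise disjoint
on \(x_1,\dots,x_t\), and fix a linear order of the colors. Let
\(j_1,\dots,j_\ell\) be positive integers with sum \(\sigma<n\).
Start with \(J_0=\varnothing\). At step \(i\), obtain \(J_i\) by adding
to \(J_{i-1}\) the first \(j_i\) colors of \(L(v_i)\setminus J_{i-1}\),
and give the last of these colors to \(v_i\). Then color each \(x_h\)
from \(L(x_h)\setminus J_\ell\). Since these lists are disjoint and
\(|J_\ell|=\sigma\), the number of ways to do this is
\[
 \prod_{h=1}^t\bigl(n-|J_\ell\cap L(x_h)|\bigr)\ge n^{t-1}(n-\sigma).
\]

The resulting color set determines all the choices. Indeed, \(j_i\) is
the position of the first used color in \(L(v_i)\setminus J_{i-1}\),
because skipped colors are never used. Once the clique is known, the
disjointness of the other lists determines the color of each \(x_h\).
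The sum of \(n-\sigma\) over all sequences counts the
\((\ell+1)\)-tuples of positive integers with sum at most \(n\), and so
equals \(\binom n{\ell+1}\). This proves the formula for \(f\).

Finally, \(\tau_s(s+2,b)\le\ell\) if and only if
\((K_\ell\vee I_{s+2})\vee I_b\) is \((\ell+s+2)\)-choosable, that is,
if and only if \(b<f(K_\ell\vee I_{s+2})\). Applying this to \(\ell\)
and to \(\ell-1\) gives the second assertion.
\end{proof}

\end{document}
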